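# From drops to films: a proof of the prewetting limit for ⁴He clusters on planar substrates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ⁴He drops on a planar substrate at zero temperature, starting from the many-body Schrödinger Hamiltonian. On a wetted substrate we prove that adding $k$ atoms to a drop of any size changes its energy by $k\mu_*+O(\sqrt k)$, where $\mu_*$ is the prewetting chemical potential. Apart from a bounded number of atoms, the drop decays exponentially with height, uniformly in its size. Barring a triple point, which we show to be exceptional, its local coverage and height distribution converge to those of the prewetting film. For the finite range density functional, we also prove that the chemical potential of an $N$-atom drop converges with error $O(N^{-1/3})$.

## I. INTRODUCTION

Alkali surfaces bind helium so weakly that adsorption competes with the cohesion of the liquid. Cheng *et al.* [1] predicted that this competition leads to nonwetting on the heavy alkalis, and both nonwetting and prewetting were soon observed on Cs [2]. On stronger adsorbers at zero temperature, the coverage jumps from zero to a value $n_*$ at a chemical potential $\mu_*$ below the bulk value $\mu_B$. Monte Carlo calculations find this behavior on Li [3].

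Less is known about finite drops. After the density functional study of Cs by Ancilotto *et al.* [4], Barranco *et al.* [5] computed axially symmetric drops of up to 3000 atoms on several alkalis with a finite range density functional (FRDF). They inferred that on a wetted substrate a growing drop approaches the prewetting film: its chemical potential tends to $\mu_*$, its grandpotential per particle to zero, its central coverage to $n_*$, and its vertical profile to a fixed shape. This identification was later used to read prewetting coverages off finite drops [6]. Recent Monte Carlo simulations of clusters of 64 and 256 atoms show flattening on Li [7], and the energies of strictly two-dimensional clusters fit a mass formula in powers of $N^{-1/2}$ [8]. Flat drops are also familiar from continuum interface models, as the pancakes of Joanny and de Gennes [9], whose large-mass limit was established in one dimension by Durastanti and Giacomelli [10]. To our knowledge, the inference of Ref. [5] has not been proved for either the microscopic Hamiltonian or the FRDF.

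Here we give a proof, with error bounds, for the many-body Hamiltonian. We assume no axial symmetry and no particular form of the wave function. The convergence of the energy per atom is an elementary consequence of subadditivity. The new results are:

- an exponential bound on the height distribution (Theorem 1);
- an $O(\sqrt k)$ bound on the error in the energy of $k$ added atoms, uniform in the size of the drop (Theorem 2);
- convergence of the local coverage and of the height distribution, away from triple points (Theorem 3);
- a rate of convergence for the FRDF chemical potential (Theorem 4).

Section II specifies the model and the localization method. Section III treats films first, then clusters, and finally the density functional. Section IV collects the conclusions and what remains open.

## II. MICROSCOPIC DESCRIPTION OF ⁴He CLUSTERS ON ADSORBING SUBSTRATES

The atoms have positions $\mathbf x_i=(\mathbf y_i,z_i)$, with $\mathbf y_i\in\mathbb R^2$ and $z_i>0$. In units where $\hbar^2/2m=1$,

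$$H=\sum_{i=1}^N\left[-\nabla_i^2+V_s(z_i)\right]+\sum_{i<j}v(r_{ij}).\tag{1}$$

The substrate potential is bounded below, is locally bounded on $z>0$, and tends to zero as $z\to\infty$. The pair potential has a hard core, whose diameter is our unit of length. For some $r_0\ge1$,

$$v(r)=+\infty\ \ (r<1),\qquad |v(r)|\le Cr^{-6}\ \ (r\ge1),\qquad v(r)\le0\ \ (r\ge r_0).\tag{2}$$

This covers the 3–9 and Chizmeshya–Cole–Zaremba [11] substrates, and the Lennard-Jones and Aziz interactions supplemented by an arbitrarily small hard core. The letters $C$ and $c$ denote positive constants that depend only on the potentials and may change from line to line.

A *state* is a normalized, symmetric, smooth function with compact support in the region $z_i>0$, $r_{ij}>1$. Let $E_N$ be the infimum of $\langle H\rangle$ over states, with $E_0=0$. Let $F_N$ be the same infimum in free space. Since the center of mass moves freely along the substrate, we call a *drop* any state with $\langle H\rangle\le E_N+1$.

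Because of the hard core, a box with sides at least 1 contains at most $C$ atoms per unit volume. Hence, in every allowed configuration,

$$\sum_{j\ne i}(1+r_{ij})\,|v(r_{ij})|\le C,\qquad \sum_{j:\,r_{ij}\ge d}|v(r_{ij})|\le Cd^{-3}\quad(d\ge1).\tag{3}$$

We shall use three elementary inequalities:

$$E_N\ge E_{N-1}-C,\qquad E_{N+k}\le E_N+E_k,\qquad E_k\le F_k\le0.\tag{4}$$

The first follows from (3) on discarding one atom. For the second, place two clusters far apart. For the third, place a free cluster far above the substrate, and note that $F_k$ is also subadditive, with $F_1=0$. By subadditivity,

$$\mu_*:=\lim_N\frac{E_N}N=\inf_N\frac{E_N}N\ \le\ \mu_B:=\lim_N\frac{F_N}N=\inf_N\frac{F_N}N.\tag{5}$$

We call the substrate *wetted* if $\Delta:=\mu_B-\mu_*>0$. As shown in Sec. III A, this means that a film forms below bulk saturation. Lithium is an example: a single atom already has $E_1=-10.70$ K [5], whereas $\mu_B\approx-7.2$ K.

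Our tool is the IMS localization formula in its many-body form [12,13], which we state probabilistically.

**Lemma 1.** *Let $\{\chi_\alpha\}$ be a locally finite family of smooth real functions with $\sum_\alpha\chi_\alpha^2=1$. Draw the positions from $|\Psi|^2$. Then give each atom $i$, independently, the color $\alpha$ with probability $\chi_\alpha(\mathbf x_i)^2$. Let $N_\alpha$ count the atoms of color $\alpha$, and let $E^\alpha(k)$ be a lower bound for the energy of $k$ atoms confined to the support of $\chi_\alpha$, with $E^\alpha(0)=0$. Then*

$$\langle H\rangle\ge\mathbb E\sum_\alpha E^\alpha(N_\alpha)-\mathbb E R,\qquad R=\sum_{i,\alpha}|\nabla\chi_\alpha(\mathbf x_i)|^2+{\sum_{i<j}}'\,|v(r_{ij})|,\tag{6}$$

*where the primed sum runs over pairs of different colors.*

*Proof.* For a coloring $A=(\alpha_1,\dots,\alpha_N)$, put $\Psi_A=\Psi\prod_i\chi_{\alpha_i}(\mathbf x_i)$. The probability of $A$ is $\|\Psi_A\|^2$. Since $\sum_\alpha\chi_\alpha\nabla\chi_\alpha=0$,

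$$\sum_A|\Psi_A|^2=|\Psi|^2,\qquad \sum_A|\nabla_i\Psi_A|^2=|\nabla_i\Psi|^2+|\Psi|^2\sum_\alpha|\nabla\chi_\alpha(\mathbf x_i)|^2 .$$

Each $\Psi_A$ is symmetric in the atoms of any one color. The part of its energy that involves only color $\alpha$ is therefore at least $E^\alpha(N_\alpha)\|\Psi_A\|^2$. Bound the remaining interactions below by $-|v|$ and sum over $A$. ∎

A *horizontal cut at height $s$* is the partition into an upper color $\sin\theta(z)$ and a lower color $\cos\theta(z)$, where $\theta$ rises from $0$ to $\pi/2$ on $[s,s+1]$. For the upper color we may take

$$E^{\rm up}(k)=k\Big(\mu_B+\inf_{z\ge s}V_s\Big).\tag{7}$$

We shall also average (6) over translations of a grid, as in the sliding method of Conlon, Lieb and Yau [14].

## III. EQUILIBRIUM CONFIGURATIONS

### A. Films

Let $E_k(L)$ be the lowest energy of $k$ atoms in the column $(0,L)^2\times(0,\infty)$, and set

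$$G_L(\mu)=\inf_{k\ge0}\,[E_k(L)-\mu k]\le0 .$$

The following lemma adapts the standard construction of the thermodynamic limit [15].

**Lemma 2.** *For $\mu<\mu_B$ the surface grandpotential $\sigma(\mu)=\lim_{L\to\infty}G_L(\mu)/L^2$ exists. It is finite and concave, and $G_L(\mu)\ge\sigma(\mu)(L+r_0)^2$. It vanishes for $\mu\le\mu_*$ and is negative for $\mu_*<\mu<\mu_B$.*

*Proof.* Cut at a height $s$ above which $V_s\ge\mu-\mu_B$. By (7), the upper color contributes a nonnegative amount to $\langle H\rangle-\mu N$. All other terms in (6) are bounded below by a constant times the number of atoms under $s+1$, which is at most $C(s+1)L^2$ for $L\ge1$. Thus $G_L/L^2$ is bounded below.

Columns separated by corridors of width $r_0$ do not repel each other, so $G_{L'}\le\lfloor L'/(L+r_0)\rfloor^2G_L$. Letting $L'\to\infty$ and then minimizing over $L$ shows that the limit exists and equals $\inf_LG_L/(L+r_0)^2$. Concavity is inherited from $G_L$.

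For $\mu\le\mu_*$, Eq. (5) gives $G_L=0$. For $\mu>\mu_*$, some state has $\langle H\rangle<\mu N$. It fits in a finite column, so $\sigma(\mu)<0$. ∎

Thus $\mu_*$ is the threshold for adsorption of an extended film. On a wetted substrate define, for $0<\delta<\Delta$,

$$n_\delta=-\sigma(\mu_*+\delta)/\delta,\qquad n_*=\lim_{\delta\downarrow0}n_\delta .\tag{8}$$

By concavity, $n_\delta$ decreases to $n_*$ as $\delta\downarrow0$. The number $n_*$ is the jump of the isotherm $-\sigma'(\mu)$ at $\mu_*$. The pair $(\mu_*,n_*)$ is therefore the prewetting point given by the Maxwell construction. Our results also allow $n_*=0$.

Combining Lemma 2 with $E_k(L)\ge\mu_*k$ gives the cost of exceeding the prewetting coverage:

$$E_k(L)-\mu_*k\ \ge\ \delta\left[k-n_\delta(L+r_0)^2\right]_+ .\tag{9}$$

By a *film* we mean a state in the column with $\langle H\rangle-(\mu_*+\delta)N\le G_L(\mu_*+\delta)+1$. The right side is negative for large $L$, and $\langle H\rangle\ge\mu_*N$. It follows that

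$$0\le\langle H\rangle-\mu_*N\le\delta N,\qquad \liminf_{L\to\infty}N/L^2\ge n_\delta .\tag{10}$$

Properties of the *prewetting film* are defined by letting $L\to\infty$ and then $\delta\downarrow0$.

### B. Clusters

#### 1. Height

Let $m(z)$ be the expected number of atoms above height $z$.

**Theorem 1.** *On a wetted substrate there is a length $\xi$ such that every $N$-atom state with $\langle H\rangle=E_N+\eta$ satisfies*

$$m(z)\le CNe^{-z/\xi}+C(1+\eta).\tag{11}$$

In particular, the mean number of atoms of a drop above height $\xi\ln N$ stays bounded.

*Proof.* Set $\epsilon=\Delta/4$, and choose $s_0$ so that $V_s\ge-\epsilon$ above $s_0$. Cut at any $s\ge s_0$, and let $K$ be the number of upper atoms. By (5), $E_K\le(\mu_*+\epsilon)K+C$. Equations (4) and (7) then give

$$E^{\rm up}(K)+E_{N-K}\ge(\mu_B-\epsilon)K+E_N-E_K\ge E_N+2\epsilon K-C .$$

In the error $R$, charge each pair to its upper atom. All lower atoms lie below $s+1$. By (3) we can fix $d\ge2$, independent of $s$, so that each atom above $s+d$ is charged at most $\epsilon$. Atoms between $s$ and $s+d$ are charged at most $C$, including the gradient term. Atoms below $s$ are not charged. Since $\mathbb EK\ge m(s+d)$, Lemma 1 yields

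$$\epsilon\,m(s+d)\le C\,[m(s)-m(s+d)]+C(1+\eta).$$

Hence $m(s+d)\le q\,m(s)+C(1+\eta)$, with a fixed $q<1$. Iterate from $m(s_0)\le N$ and use the monotonicity of $m$. ∎

#### 2. Energetics

**Theorem 2.** *For all $N\ge0$ and $k\ge1$,*

$$0\le E_N+E_k-E_{N+k}\le Ck^\gamma,\tag{12}$$

$$|E_{N+k}-E_N-\mu_*k|\le Ck^\gamma .\tag{13}$$

*Here $\gamma=1/2$ on a wetted substrate, and $\gamma=2/3$ on an arbitrary substrate.*

The difficulty is to detach a prescribed number of atoms from a drop of unknown shape, at a cost independent of the size of the drop. We do this by detaching randomly chosen columns.

*Proof.* Write $D_M(j)=E_j+E_{M-j}-E_M$, which is nonnegative by (4). We first prove that for $1\le k\le M$ there is an integer $j$ with

$$k/32\le j\le k,\qquad D_M(j)\le Ck^\gamma .\tag{14}$$

For $k$ below any fixed $k_0$ we can take $j=k$, because (4) gives $D_M(k)\le Ck$. Assume now that $k\ge k_0$ and that the substrate is wetted. Take a drop of $M$ atoms. By Theorem 1, if $k_0$ is large there is a fixed $z_0\ge1$ with $m(z_0)\le M/16$.

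*Random detachment.* Lay a square grid of spacing $\ell=\kappa\sqrt k$ on the substrate, with a uniformly random offset. The small constant $\kappa$ is fixed below, and $k_0$ is then taken so large that $\ell\ge64$. The *core* of a square consists of its points at distance at least 1 from its edge.

Mark each square independently with probability $p=k/8M$. Let $\theta(\mathbf y)$ be smooth and take values in $[0,\pi/2]$, with $|\nabla\theta|\le C$. Choose it equal to $\pi/2$ on the marked cores and to zero outside the marked squares. Apply Lemma 1 with the colors $\sin\theta$ (detached) and $\cos\theta$. Let $J$ be the number of detached atoms.

*Cost.* Atom $i$ contributes a gradient term only if it lies in a marked square, within distance 1 of the edge. It can be detached while another atom $i'$ is not only if it lies in a marked square, within distance $1+r_{ii'}$ of the edge. These events have probabilities at most $4p/\ell$ and $4p(1+r_{ii'})/\ell$. By (3), $\mathbb ER\le CpM/\ell$, and so

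$$\mathbb E\,D_M(J)\le1+Ck/\ell .\tag{15}$$

*Number detached.* Since $\mathbb EJ\le pM=k/8$, the probability of $J>k$ is at most $1/8$.

For a lower bound on $J$, let $n_Q$ count the atoms below $z_0$ in the core of the square $Q$, and put $M'=\sum_Qn_Q$. Then

$$\mathbb E(M-M')\le M/16+4M/\ell\le M/8 .$$

By Markov's inequality, $M'\ge M/2$ with probability at least $3/4$.

Condition on positions and a grid for which this holds. The sum $J'$ of $n_Q$ over the marked squares satisfies $J'\le J$ and has mean $pM'\ge k/16$. Since $n_Q\le Cz_0\ell^2$, its variance is at most

$$p\sum_Qn_Q^2\le Cz_0\ell^2\,pM'.$$

Chebyshev's inequality bounds the probability of $J'<k/32$ by $4Cz_0\ell^2/(pM')\le64Cz_0\kappa^2$. We choose $\kappa$ to make this at most $1/4$.

Altogether, $k/32\le J\le k$ with probability at least $1-\frac18-\frac14-\frac14=\frac38$. Since $D_M\ge0$, Eq. (15) implies that some $j$ in this range has $D_M(j)\le\frac83(1+Ck/\ell)$. This proves (14) with $\gamma=1/2$.

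On an arbitrary substrate, use cubes of side $\ell=\kappa k^{1/3}$ and impose no height restriction. Then $n_Q\le C\ell^3$, and the same argument gives (14) with $k/\ell=O(k^{2/3})$.

*Iteration.* Start from $M=N+k$. Apply (14), replace $(M,k)$ by $(M-j,k-j)$, and repeat until exactly $k$ atoms have been removed, in groups $j_1,j_2,\dots$. The number still to be removed shrinks by a factor of at most $31/32$ at each step. The errors are thus bounded by a geometric series:

$$E_{N+k}\ge E_N+\sum_aE_{j_a}-Ck^\gamma\ge E_N+E_k-Ck^\gamma .$$

The last step uses subadditivity. This proves (12).

Repeated use of (12) gives $E_{Mk}\ge M(E_k-Ck^\gamma)$. Dividing by $M$ and letting $M\to\infty$, we find

$$\mu_*k\le E_k\le\mu_*k+Ck^\gamma .\tag{16}$$

Together with (12), this proves (13). ∎

On a wetted substrate, the chemical potential $(E_{N+k}-E_N)/k$ therefore equals $\mu_*+O(k^{-1/2})$, whatever the value of $N$. For $k\le N$, the corresponding grandpotential per particle is also $O(k^{-1/2})$. If $E_N$ is concave in $N$, one may take a single atom, because then

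$$\mu_*\le E_N-E_{N-1}\le E_N/N\le\mu_*+CN^{-1/2}.$$

Theorem 2 also describes the nonwetting side. Consider substrates $V_s-\lambda U$ with $\lambda\ge0$, where $U$ is continuous and positive on $[0,\infty)$ and vanishes at infinity. As a function of $\lambda$, $\mu_*$ is continuous and nonincreasing, and it tends to $-\infty$ because $E_1$ does. Hence there is a finite threshold $\lambda_w\ge0$, with wetting above it and $\mu_*=\mu_B$ below it.

For $0\le\lambda<\lambda_w$ we have $H_\lambda-\mu_BN\ge(\lambda_w-\lambda)\sum_iU(z_i)$, since $H_{\lambda_w}\ge\mu_BN$. By (16), every drop then obeys

$$\Big\langle\sum_iU(z_i)\Big\rangle\le\frac{CN^{2/3}}{\lambda_w-\lambda}.$$

Below the threshold, only $O(N^{2/3})$ atoms remain within a fixed distance of the wall. Above it, by Theorem 1, a fixed distance suffices to contain any prescribed fraction less than one of a large drop.

#### 3. Coverage and density profile

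We define the coverage around atom $i$, on the scale $\ell$, and the height distribution by

$$\nu_i=\frac1{\pi\ell^2}\sum_{j=1}^Ne^{-r_{ij}^2/\ell^2},\qquad P(z)=\frac1N\Big\langle\sum_i\delta(z-z_i)\Big\rangle .$$

For a uniform layer much thinner than $\ell$, $\nu_i$ is the number of atoms per unit area.

The limit need not be unique if two different films coexist with the empty surface at $\mu_*$. We express the absence of such a triple point in the usual way, through differentiability [16]. Let $\mathcal W$ be the countable family of observables

$$W_\ell=\sum_{i<j}e^{-r_{ij}^2/\ell^2}\quad(\ell=4,5,\dots)\qquad\text{and}\qquad\sum_iu(z_i),$$

where $u$ runs through a countable dense set of continuous functions on $[0,\infty)$ that vanish at infinity. For $W\in\mathcal W$, let $\mu_*(t)$ be the quantity (5) for $H+tW$. It is finite and concave in $t$. We call the potentials *regular* if $\mu_*(t)$ is differentiable at $t=0$ for every $W\in\mathcal W$. A kink would signal two families of states with the same limiting energy per atom, $\mu_*$, but different structure.

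**Theorem 3.** *Consider any sequence of drops on a wetted substrate.*

*(a) For $4\le\ell\le\sqrt N$ and $0<\delta\le\Delta/2$,*

$$\frac1N\Big\langle\sum_i(\nu_i-n_*)_+\Big\rangle\le n_\delta-n_*+\frac{C\ln\ell}{\delta\sqrt\ell}.\tag{17}$$

*Thus the local coverage does not asymptotically exceed $n_*$.*

*(b) If the potentials are regular, then, along integer $\ell$,*

$$\lim_{\ell\to\infty}\ \limsup_{N\to\infty}\ \frac1N\Big\langle\sum_i|\nu_i-n_*|\Big\rangle=0 .\tag{18}$$

*Moreover, $P(z)$ converges uniformly to the height distribution of the prewetting film.*

*(c) Replace $H$ by $H-\sum_{W\in\mathcal W}\tau_WW$, where the $\tau_W$ are independent and uniform on sufficiently small intervals $[0,\epsilon_W]$, with $\epsilon_W>0$. With probability one, the new potentials are regular, and each $\langle W\rangle/N$ differs from its value in the prewetting film by $O(N^{-1/4})$.*

*Proof of (a).* Take a square grid of spacing $b=\sqrt\ell$ with a uniformly random offset. Choose a partition $\chi_Q(\mathbf y)$ with bounded gradients, such that $\chi_Q=1$ on the core of $Q$ and $\chi_Q$ is supported in the concentric square $Q'$ of side $b+2$. As in the proof of Theorem 2, $\mathbb ER\le CN/b$.

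Put $X_Q=[N_Q-n_\delta(b+2+r_0)^2]_+$. Lemma 1, with (9) and (16), gives

$$\delta\;\mathbb E\sum_QX_Q\le C\sqrt N+CN/b\le CN/\sqrt\ell .\tag{19}$$

Let $g(\mathbf y)=e^{-y^2/\ell^2}/\pi\ell^2$ and $g_Q(\mathbf y)=\max_{\mathbf y'\in Q'}g(\mathbf y-\mathbf y')$. Any point of $Q'$ is within $3b$ of any point of $Q$, so

$$b^2\sum_Qg_Q(\mathbf y)\le\frac1{\pi\ell^2}\int d^2y'\,e^{-(y'-3b)_+^2/\ell^2}\le1+Cb/\ell .$$

An atom of color $Q$ lies over $Q'$. Therefore

$$\nu_i\le\sum_QN_Q\,g_Q(\mathbf y_i)\le n'+\sum_QX_Q\,g_Q(\mathbf y_i),\qquad n'=n_\delta\big(1+C/\sqrt\ell\big).$$

Set $h=1+2\xi\ln\ell$. The hard core gives $\sum_{i:\,z_i\le h}g_Q(\mathbf y_i)\le Ch$. It also gives $\nu_i\le C\ell$, which we use for the atoms above $h$. Hence

$$\Big\langle\sum_i(\nu_i-n')_+\Big\rangle\le Ch\,\mathbb E\sum_QX_Q+C\ell\,m(h).$$

By Theorem 1 and $\ell^2\le N$, we have $m(h)\le CN/\ell^2$. Inserting (19) proves (17).

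*Proof of (b).* Consider any state, and write $\epsilon=\langle H\rangle/N-\mu_*$. From $\langle H\pm tW\rangle\ge\mu_*(\pm t)N$ we obtain, for $t>0$,

$$\frac{\mu_*(t)-\mu_*-\epsilon}{t}\le\frac{\langle W\rangle}N\le\frac{\mu_*-\mu_*(-t)+\epsilon}{t}.\tag{20}$$

Drops have $\epsilon\le CN^{-1/2}$ by (16), and films have $\epsilon\le\delta$ by (10). For regular potentials, $\langle W\rangle/N$ thus has the same limit $\mu_*'(0)$ in both. In particular, since $\sum_i\nu_i=(N+2W_\ell)/\pi\ell^2$, the mean coverage $\langle\sum_i\nu_i\rangle/N$ has a common limit $\bar\nu_\ell$.

We bound $\bar\nu_\ell$ from below using the film. Keep only the $N'$ atoms below height $\sqrt\ell$, and write $g=f*f$ with $f$ a normalized Gaussian. Summing over these atoms,

$$\sum_i\nu_i\ge e^{-1/\ell}\sum_{i,j}g(\mathbf y_i-\mathbf y_j)=e^{-1/\ell}\int d^2y\,\Big[\sum_if(\mathbf y-\mathbf y_i)\Big]^2\ge e^{-1/\ell}\,[1-o(1)]\,\frac{N'^2}{L^2}.$$

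The last step is the Cauchy–Schwarz inequality on the base of the column enlarged by $\sqrt L$, and $o(1)$ refers to $L\to\infty$.

Now $\langle N'^2\rangle\ge[N-m(\sqrt\ell)]^2$, and Theorem 1 applies to the film with $\eta\le\delta N$. Using (10), and letting $L\to\infty$ and then $\delta\downarrow0$, we get

$$\bar\nu_\ell\ge n_*\,e^{-1/\ell}\big(1-Ce^{-\sqrt\ell/\xi}\big)_+^2 .$$

Thus $\liminf_\ell\bar\nu_\ell\ge n_*$. Combine this with (17) through the identity $|x|=2x_+-x$. Taking $N\to\infty$, $\ell\to\infty$ and $\delta\downarrow0$, in that order, proves (18).

For the profile, note that the kinetic energy per atom is bounded in both drops and films. The Hoffmann-Ostenhof inequality [17] states that it is at least $\int|\partial_z\sqrt P|^2dz$. The functions $P$ are therefore uniformly bounded and equicontinuous. By Theorem 1, their tails are uniformly small in the limits considered. Every sequence thus has a uniformly convergent subsequence, by the Arzelà–Ascoli theorem. Its limit is determined by the integrals $\int uP\,dz$, which by (20) have the same limits for drops and films.

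*Proof of (c).* Choose the $\epsilon_W$ so that the added one-body potentials have a small sum in the norm $\sup|u|$, and the added pair potentials $w$ have a small sum in the norm $\sup r^6|w(r)|$. The added pair potential is attractive, so (2) is preserved. Both $\mu_*$ and $\mu_B$ change by at most a constant times these sums, so the substrate remains wetted.

The quantity $\mu_*$ is jointly continuous in the couplings and concave in each $\tau_W$. A concave function of one variable has a second-order Taylor expansion at almost every point. By Fubini's theorem and countability, almost surely

$$\mu_*(t)=\mu_*+t\mu_*'(0)+O(t^2)\qquad\text{for every }W\in\mathcal W .$$

This gives regularity, and the choice $t=N^{-1/4}$ in (20) gives the rate. ∎

### C. Clusters in the density functional

The FRDF of Ref. [5] derives from the Orsay–Trento functional [18] and has the form

$$\mathcal E[\rho]=\int\Big[|\nabla\sqrt\rho|^2+V_s\rho+\frac{c_2}2\rho\bar\rho^{\,2}+\frac{c_3}3\rho\bar\rho^{\,3}\Big]+\frac12\iint\rho(\mathbf x)V_{LJ}(|\mathbf x-\mathbf x'|)\rho(\mathbf x').$$

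Here $c_3>0$, $|V_{LJ}(r)|\le C(1+r)^{-6}$, and $\bar\rho$ is the average of $\rho$ over a ball of fixed radius. In this subsection $N=\int\rho$ is real, and $E_N$, $F_N$, $\mu_*$ and $\mu_B$ refer to the infima of $\mathcal E$ over all densities. Subadditivity and $E_k\le F_k\le0$ hold as before. If uniform films are globally stable, as film calculations assume, then $\mu_*$ is the Maxwell value of Ref. [5].

Define $\mu[\rho]=N^{-1}\partial_t\mathcal E[t\rho]\big|_{t=1}$. For a solution of the Euler–Lagrange equation, this is its chemical potential.

**Theorem 4.** *If $\mu_*<\mu_B$, every density with $N\ge1$ and $\mathcal E[\rho]\le E_N+1$ satisfies*

$$0\le\mathcal E[\rho]/N-\mu_*\le CN^{-1/2},\qquad|\mu[\rho]-\mu_*|\le CN^{-1/3}.$$

*In particular, the grandpotential per particle, $\mathcal E/N-\mu$, is $O(N^{-1/3})$.*

*Proof.* Tile space with cubes so small that each lies in the averaging ball of any of its points. Let $a_B$ be the mass in the cube $B$. The $c_3$ term is at least $c\sum_Ba_B^4$, and the other terms are at least $-C\sum_B(a_B+a_B^2+a_B^3)$. Hence $\mathcal E\ge c\sum_Ba_B^4-CN$, and the densities in question obey

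$$\sum_B(a_B+a_B^4)\le CN.\tag{21}$$

This bound replaces the hard core. It shows that all coefficients of the quartic polynomial $\mathcal E[t\rho]$ are $O(N)$. Consequently $|\mu[\rho]|\le C$, and

$$E_{(1+t)N}\le E_N+1+tN\mu[\rho]+CNt^2\qquad(|t|\le1).\tag{22}$$

In place of Lemma 1, split $\rho$ into $\rho_1=\rho\sin^2\theta$ and $\rho_2=\rho\cos^2\theta$. Direct substitution gives

$$\mathcal E[\rho_1]+\mathcal E[\rho_2]\le\mathcal E[\rho]+\int\rho|\nabla\theta|^2+\iint\rho_1|V_{LJ}|\rho_2+C\int_T\rho\,(\bar\rho^{\,2}+\bar\rho^{\,3}),\tag{23}$$

where $T$ is the set of points whose averaging ball meets the region $0<\theta<\pi/2$.

We now check the four inputs to the proof of Theorem 2 for a drop of mass $M$.

1. *Small $k$.* For $k<k_0$ we have $D_M(k)\le C$. For $M\ge1$ this follows from (22) with $t=-k/M$. For $M<1$ it follows from $-CM\le E_M$ and $E_j\le0$.

2. *Height.* Cut horizontally at a height uniformly distributed in $[s,2s]$, with $s$ so large that $V_s\ge-\Delta/2$ above $s$. By (21), the mean error in (23) is at most $CM/s$. Hence
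$$\tfrac12\Delta\;m(2s+1)\le E_M+1-\mu_*M+CM/s .$$
Since $E_M-\mu_*M=o(M)$, there is a fixed $z_0$ with $m(z_0)\le M/16$ for all large $M$.

3. *Cost.* For the marked grid, a point lies in $T$ with probability at most $Cp/\ell$. The gradient and pair terms are estimated as before. By (21), the mean error in (23) is at most $CpM/\ell$. This gives (15), with $J=\int\rho_1$.

4. *Variance.* Let $n_Q$ now denote masses. The Cauchy–Schwarz inequality and (21) give $\sum_Qn_Q^2\le Cz_0\ell^2\sum_Ba_B^2\le Cz_0\ell^2M$. When $M'\ge M/2$, this is the required variance bound.

The iteration stops with one last step, of cost at most $C$, once the mass left to remove is below $k_0$. Thus (12), (13) and (16) hold with $\gamma=1/2$ for real $k\ge1$. Equation (16) gives the first assertion.

Finally, (13) gives $E_{N\pm k}\ge E_N\pm\mu_*k-C\sqrt k$ for $1\le k\le N$. Comparing with (22) at $t=\pm k/N$, we find

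$$|\mu[\rho]-\mu_*|\le Ck^{-1/2}+Ck/N .$$

Take $k=N^{2/3}$. ∎

## IV. SUMMARY AND OUTLOOK

We have shown that the prewetting limit of large drops, found numerically in Ref. [5], follows from the many-body Schrödinger equation. On every wetted substrate in our class, the energy is additive up to a term of the order of the perimeter of the added piece. The height distribution has an exponential bound independent of size, and the local coverage does not asymptotically exceed the prewetting value. For regular potentials, a typical atom sees exactly the prewetting coverage, and the height distribution tends to that of the film. Bose symmetry entered only because each color inherits it, so Theorems 1–3 hold for pure ³He as well.

Several questions remain open. The order $\sqrt N$ in (16) is that of a line energy and matches the mass formula of Ref. [8]. We expect it to be optimal, but we have not proved that the line tension is positive, nor that the drop is asymptotically circular. Regularity holds after almost every small perturbation of the kind in Theorem 3(c), but we have not verified it for a specific tabulated potential. We also do not prove that the threshold $\lambda_w$ is positive. Finally, for the many-body Hamiltonian, convergence of the single-atom difference $E_N-E_{N-1}$ is obtained only under the assumption of concavity. Our hypotheses allow crystalline layers, in which this difference may oscillate, so removing that assumption will presumably require using the liquid character of the film.
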